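\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\zC{{\mathbb C}}
\def\cost{{\sf cost}}
\def\dist{{\sf dist}}
\def\st{{\sf t}}
\def\Pf{{\noindent\bf Proof.\ \ }}
\def\pf{{\hfill $\Box$\bigskip}}

\begin{document}

\title{Cheap Subsequences in Finite Groups:\\ the Lemke--Kleitman Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Graph pebbling arose as a way to prove that any $n$ elements of a cyclic
group of order $n$ contain a zero-sum subsequence in which the reciprocals
of the orders add up to at most 1.  Lemke and Kleitman conjectured in 1989
that the same is true in every finite group, and the abelian case was
settled in 1993.  We prove the conjecture for all finite groups, in the
strong form in which the terms must be multiplied in their given order.
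The proof resembles the Cheap Lemma of Alc\'on, Gutierrez and Hurlbert but
works in group algebras, where a count of equations takes the place of a
count of pebbles.  We also treat products that are to land in a subgroup
$H$.  Here $[G:H]$ terms always suffice if they may be reordered, and the
given order can be kept when $H$ is normal, but not in general.
\end{abstract}

%
%
\section{Introduction}\label{Intro}

A basic question of zero-sum theory is how long a sequence
$S=(g_1,\ldots,g_\ell)$ of elements of a finite group $G$ must be before
some of its terms are forced to multiply to the identity.  For a set of
indices $K=\{k_1<\cdots<k_s\}$ we write $g_K=g_{k_1}\cdots g_{k_s}$, and we
call $K$ a {\it solution} if it is nonempty and $g_K=1$.  The pigeonhole
principle, applied to the initial products of $S$, shows that a solution
exists when $\ell\ge|G|$.

One can ask for more by charging for the terms that are used.  The
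{\it cost} of $K$, also known as its {\it cross number}, is
\[
\cost(K)=\sum_{k\in K}\frac{1}{|g_k|}\ ,
\]
where $|g|$ is the order of $g$.  A solution is {\it cheap} (often called
{\it tiny}) if its cost is at most 1.  This is the natural threshold, since
$|g|$ copies of $g$ form a solution of cost exactly 1.  Let $\st(G)$ be the
least $\ell$ for which every sequence of length $\ell$ over $G$ has a cheap
solution.  Lemke and Kleitman \cite{LemKle} proved that $\st(G)\le|G|$ for
cyclic groups and conjectured that this holds for every finite group.  The
history of the problem is surveyed in \cite[Section 2]{Hurl}.

The cyclic case is the origin of graph pebbling.  Following a suggestion of
Lagarias and Saks, Chung \cite{Chung} proved it by pebbling on a lattice of
divisors; see also \cite{Denley}.  Geroldinger \cite{Gerold} established
the conjecture for abelian groups, Elledge and Hurlbert \cite{EllHur} gave
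a pebbling proof of that result, and Girard \cite{Girard} found sharper
bounds for abelian groups of given rank.

Much less is known without commutativity.  The nonabelian cases recorded in
\cite{Hurl} are the dihedral groups \cite{LemKle} and the nonabelian group
of order 21 \cite{EllHur}.  Later work on nonabelian groups, such as
\cite{GLLQ}, usually allows the chosen terms to be multiplied in any order,
which gives a weaker reading of the conjecture.  We know of no previous
proof for all finite groups under either reading.  The given order is a
real obstacle for pebbling, which merges subsequences that were formed
separately.  For example, in the sequence $(i,j,i,j)$ over the quaternion
group the two pairs of equal terms both have product $-1$, and yet
$ijij\ne1$.

In this paper we prove the conjecture for every finite group, with the
terms in their given order (Theorem \ref{Main}).  It follows from a
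stronger statement, valid in infinite groups as well, that a sequence of
length $\ell$ with no cheap solution has at least $\ell$ different
nonidentity products of cost less than 1.  We then replace the identity by
an arbitrary subgroup as the target.  Our main lemma resembles the Cheap Lemma
that Alc\'on, Gutierrez and Hurlbert \cite{AlGuHu} devised for pebbling in
semi-2-trees.

%
%
\section{Preliminary Definitions and Results}\label{Prelim}

Unless it is said to be finite, $G$ is an arbitrary group, and
$S=(g_1,\ldots,g_\ell)$ is a sequence of $\ell\ge1$ elements of finite
order.  We write $m_k=|g_k|$, and $N$ for the least common multiple of the
$m_k$, so that every cost is an integer multiple of $1/N$.  The empty set
has product 1 and cost 0.  Define
\[
\Pi(S)=\{g_K\ :\ \cost(K)<1\}-\{1\}\ .
\]

The {\it group algebra} $\zC G$ consists of the finite sums
$a=\sum_{u\in G}a_uu$ with complex coefficients.  We use the norm
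$\|a\|=\sum_u|a_u|$, which satisfies $\|ab\|\le\|a\|\|b\|$ and
$|a_u|\le\|a\|$.  For $x=(x_1,\ldots,x_\ell)\in\zC^\ell$ put
$x_K=\prod_{k\in K}x_k$ and
\begin{equation}\label{expand}
P(x)=(1-x_1g_1)(1-x_2g_2)\cdots(1-x_\ell g_\ell)
=\sum_{K}(-1)^{|K|}x_Kg_K\ .
\end{equation}
The coefficient $P_u(x)$ of $u$ in $P(x)$ is a polynomial in $x$, and it
has no constant term when $u\ne1$.  Products of this shape have been used
in zero-sum theory since the work of Olson \cite{Olson} and of van Emde
Boas and Kruyswijk \cite{EBK}, who arrange for them to vanish.  Our
products will instead be close to 1, with all of their factors invertible.

\begin{lem}\label{Inverse}
Let $g$ have order $m$, and let $y\in\zC$ with $|y|\le1/2$.  Then
\[
(1-yg)^{-1}=\frac{1}{1-y^m}\sum_{j=0}^{m-1}y^jg^j\ ,
\]
and both $1-yg$ and its inverse have norm at most 2.
\end{lem}

\Pf
Multiplying $\sum_{j<m}y^jg^j$ on either side by $1-yg$ gives $1-y^m$.
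The inverse therefore has norm at most
$(1-|y|^m)^{-1}\sum_{j<m}|y|^j=(1-|y|)^{-1}\le2$, while
$\|1-yg\|\le1+|y|$.
\pf

We need one classical fact from algebraic geometry.

\begin{thm}\label{Dimension}
\cite{Shaf}
If fewer than $\ell$ polynomials in $\zC[x_1,\ldots,x_\ell]$ all vanish at
the origin, then they have nonzero common zeros arbitrarily close to the
origin.
\end{thm}

Indeed, every irreducible component of their zero set has dimension at
least 1, by the theorem on the dimension of intersections.  An irreducible
complex variety is connected in the Euclidean topology, so a component
through the origin cannot have the origin as an isolated point.

The rest of the paper is arranged as follows.  Section \ref{CheapLem}
develops a group algebra analogue of the Cheap Lemma.  Section \ref{Groups}
combines it with Theorem \ref{Dimension} to prove the conjecture.  Section
\ref{Subgroups} deals with products in a subgroup, and Section
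\ref{Remarks} collects some questions that remain.

%
%
\section{The Cheap Lemma}\label{CheapLem}

We first recall the idea from \cite{AlGuHu}, which parallels our
definitions.  A pebbling step takes two pebbles from a vertex of a graph
and puts one on a neighbor, and it is {\it greedy} if it moves closer to a
fixed root $r$.  If a pebble on $v$ is given weight $2^{-\dist(v,r)}$, then
greedy steps conserve the total weight.  The pebbles consumed by a minimal
greedy solution thus weigh exactly 1, and this bounds their number.  So one
need not search for a solution of small cost.  It is enough to show, by
counting, that a solution of a special kind exists, and the weight function
does the rest.  Because the cost is bounded, solutions can then be removed
one after another.

In a group, a greedy step trades $p$ copies of $g$ for one copy of $g^p$,
where the prime $p$ divides $|g|$.  In $\zC G$ this trade is the identity
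\[
\prod_{\zeta^p=1}(1-\zeta yg)=1-y^pg^p\ .
\]
If we give the factor $1-yg$ the weight $|y|^{|g|}$, then all of the
factors on both sides have the same weight.  A succession of such steps
that reaches the identity element turns a product of factors into a scalar.
We use the weight and this end result, but not the steps, since it is
only the steps that require terms to commute.

Define the {\it weight} of $x\in\zC^\ell$ to be
$w(x)=\max_k|x_k|^{m_k}$.  Weight and cost are related by
\begin{equation}\label{weight}
|x_K|\le w(x)^{\cost(K)}\qquad\mbox{for every }K\ .
\end{equation}
We say that $x$ is an {\it algebraic solution} of $S$ if $x\ne0$ and
$P_u(x)=0$ for all $u\in\Pi(S)$.  In particular, any nonzero $x$ for which
$P(x)$ is a scalar is an algebraic solution.

\begin{lem}\label{Cheap}
{\bf (Cheap Lemma)}
If $S$ has an algebraic solution $x$ with $w(x)<2^{-(3\ell+2)N}$, then $S$
has a cheap solution.
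\end{lem}

\Pf
Suppose that $S$ has no cheap solution.  Then every $m_i\ge2$, because a
term equal to 1 would be a cheap solution by itself.  Write $P=P(x)$,
$w=w(x)$ and $\eta=w^{1/N}$.  We have $0<\eta<2^{-3\ell-2}$ and
$|x_i|\le w^{1/m_i}\le\eta$ for all $i$, so Lemma \ref{Inverse} applies to
every factor of $P$.

We first show that $P$ is close to 1.  The coefficients of $P$ on $\Pi(S)$
vanish, so $P-1$ is the sum of those terms of (\ref{expand}) for which $K$
is nonempty and $g_K\notin\Pi(S)$.  Each such $K$ has cost at least 1.
This holds by the definition of $\Pi(S)$ if $g_K\ne1$, and by our
supposition if $g_K=1$.  Hence (\ref{weight}) gives
\begin{equation}\label{near}
\|P-1\|\le2^\ell w\ .
\end{equation}

Now choose an index $k$ with $|x_k|^{m_k}=w$, and abbreviate $g=g_k$ and
$m=m_k$.  Write $P=AFB$, where $F=1-x_kg$, and $A$ and $B$ are the products
of the factors before and after $F$.  Since $A^{-1}PA=FBA$, we have
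\begin{equation}\label{rotate}
BA=F^{-1}+R\ ,\qquad\mbox{where}\qquad R=F^{-1}A^{-1}(P-1)A\ .
\end{equation}
We compare the coefficients of $g^{-1}$ in the three terms of
(\ref{rotate}).

\begin{enumerate}
\item
The elements $1,g,\ldots,g^{m-1}$ are distinct and $g^{-1}=g^{m-1}$.  By
Lemma \ref{Inverse}, the coefficient in $F^{-1}$ has modulus
\[
\frac{|x_k|^{m-1}}{|1-x_k^m|}\ \ge\ \frac12\,w^{1-1/m}\ .
\]

\item
By Lemma \ref{Inverse}, $\|F^{-1}\|\le2$ and
$\|A\|,\|A^{-1}\|\le2^{\ell-1}$.  Together with (\ref{near}), this shows
that the coefficient in $R$ has modulus at most
\[
\|R\|\ \le\ 2^{3\ell}w\ \le\ 2^{3\ell}\eta\,w^{1-1/m}\ .
\]

\item
The coefficient in $BA$ is the sum of $\pm x_{I\cup J}$ over all
$I\subseteq\{1,\ldots,k-1\}$ and $J\subseteq\{k+1,\ldots,\ell\}$ such that
$g_Jg_I=g^{-1}$.  For such a pair we have $g\,g_Jg_I=1$, and conjugating by
$g_I$ gives $g_I\,g\,g_J=1$.  Thus $I\cup\{k\}\cup J$ is a solution, with
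its terms in their given order.  It is not cheap, so its cost is at least
$1+1/N$, and therefore $\cost(I\cup J)\ge1-1/m+1/N$.  By (\ref{weight}),
the coefficient in $BA$ has modulus at most
\[
2^\ell\eta\,w^{1-1/m}\ .
\]
\end{enumerate}

Since $F^{-1}=BA-R$ and $w>0$, these estimates imply that
\[
\frac12\ \le\ (2^\ell+2^{3\ell})\eta\ \le\ 2^{3\ell+1}\eta\ <\ \frac12\ ,
\]
a contradiction.
\pf

%
%
\section{Cheap Solutions in Finite Groups}\label{Groups}

In this section we show that $\st(G)\le|G|$ for every finite group $G$,
with equality for three infinite families.

\subsection{The Lower Bound}\label{lowerbound}

The following standard examples show that the conjectured bound cannot be
lowered, even among nonabelian groups.

\begin{lem}\label{Extremal}
If $G$ is cyclic, dihedral, or an elementary abelian 2-group, then
$\st(G)\ge|G|$.
\end{lem}

\Pf
In each case we give a sequence of length $|G|-1$ with no cheap solution.
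For a cyclic group, take $|G|-1$ copies of a generator.  For an elementary
abelian 2-group, take each nonidentity element once.  A set of cost at most
1 then has at most two terms, and two distinct involutions do not have
product 1.

For the dihedral group of order $2m$, take each of the $m$ reflections
once, together with $m-1$ copies of a rotation of order $m$.  A solution
contains an even number of reflections, and the rotations alone contain no
solution.  Two reflections already cost 1, so a cheap solution would
consist of two distinct reflections, which is impossible.
\pf

\subsection{The Upper Bound}\label{upperbound}

The Cheap Lemma leaves us only the task of finding an algebraic solution of
small weight.  There is one unknown for each term of $S$ and one equation
for each element of $\Pi(S)$.

\begin{thm}\label{Products}
Let $S$ be a sequence of $\ell$ elements of finite order in any group.  If
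$S$ has no cheap solution, then $|\Pi(S)|\ge\ell$.
\end{thm}

\Pf
Suppose that $|\Pi(S)|<\ell$.  Since $1\notin\Pi(S)$, the polynomials $P_u$
with $u\in\Pi(S)$ all vanish at the origin.  By Theorem \ref{Dimension},
$S$ has algebraic solutions arbitrarily close to the origin, and hence has
one of weight less than $2^{-(3\ell+2)N}$.  By the Cheap Lemma \ref{Cheap},
$S$ has a cheap solution.
\pf

Theorem \ref{Products} is sharp for every $\ell$, as is shown by $\ell$
copies of an element of order greater than $\ell$.  We can now prove the
conjecture of Lemke and Kleitman.

\begin{thm}\label{Main}
Let $G$ be a finite group of order $n$, and let $g_1,\ldots,g_n\in G$.
Then there are indices $k_1<\cdots<k_s$, with $s\ge1$, such that
\[
g_{k_1}g_{k_2}\cdots g_{k_s}=1\qquad\mbox{and}\qquad
\sum_{i=1}^s\frac{1}{|g_{k_i}|}\le1\ .
\]
That is, $\st(G)\le|G|$, and equality holds for the groups of Lemma
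\ref{Extremal}.
\end{thm}

\Pf
We have $\Pi(S)\subseteq G-\{1\}$, so $|\Pi(S)|\le n-1$.  Now apply Theorem
\ref{Products} with $\ell=n$.
\pf

As in \cite{AlGuHu}, the bound on cost lets us extract several solutions in
succession.

\begin{cor}\label{tCheap}
Let $G$ be a finite group, let $t\ge1$, and let $S$ be a sequence over $G$
whose terms have order at most $M$.  If $S$ has at least $|G|+(t-1)M$
terms, then it has $t$ pairwise disjoint cheap solutions, each with at most
$M$ terms.
\end{cor}

\Pf
Every term costs at least $1/M$, so a cheap solution has at most $M$ terms.
After fewer than $t$ cheap solutions have been deleted, at least $|G|$
terms remain, and Theorem \ref{Main} provides another.
\pf

The length in Corollary \ref{tCheap} is best possible for every $t$ when
$G$ is cyclic and $M=|G|$, since $t|G|-1$ copies of a generator have only
$t-1$ disjoint solutions.

%
%
\section{Products in a Subgroup}\label{Subgroups}

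Let $H$ be a subgroup of index $n$ in a finite group $G$.  We now ask for a
product that lies in $H$, using only $n$ terms.  For $g\in G$ let $|g|_H$
be the least $j\ge1$ with $g^j\in H$.  The cosets $Hg^j$ with
$0\le j<|g|_H$ are distinct, so $|g|_H\le n$.  The {\it $H$-cost} of a set
or list of indices is the sum of $1/|g_k|_H$ over its members.  Because
$|g|_H$ divides $|g|$, the $H$-cost is at least the cost, so an upper bound
on the former is also one on the latter.

\subsection{Normal Subgroups}\label{Normal}

\begin{cor}\label{NormalCor}
If $H$ is a normal subgroup of index $n$ in $G$, then every sequence of $n$
elements of $G$ has a nonempty set of indices $K$, of $H$-cost at most 1,
with $g_K\in H$.
\end{cor}

\Pf
Apply Theorem \ref{Main} to $G/H$, in which the image of $g$ has order
$|g|_H$.
\pf

\subsection{Other Subgroups}\label{Other}

The conjugation in the proof of the Cheap Lemma fixes the identity, but it
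need not fix a subgroup.  This is a true obstruction.

\begin{clm}\label{NotNormal}
Corollary \ref{NormalCor} is false without the assumption that $H$ is
normal, even if $H$-cost is replaced by cost.
\end{clm}

\Pf
Let $G=A_4$ act on $\{0,1,2,3\}$, with permutations composed from left to
right, and let $H$ be the stabilizer of 0, which has index 4.  Take
$S=(a,a,b,b)$ with $a=(0\ 1\ 2)$ and $b=(0\ 2\ 3)$.  The products $a$,
$ab$ and $ab^2$ send 0 to 1, the products $a^2$ and $b$ send 0 to 2, and
the products $b^2$ and $a^2b$ send 0 to 3.  So the only nonempty
subsequence with product in $H$ is $S$ itself, which costs $4/3$.
\pf

On the other hand, normality is not needed if the terms may be reordered,
and then the solution can be found quickly.  We grow a tree of cosets
greedily from $H$, in the role of the distance-preserving tree of
\cite{AlGuHu}.  The procedure is Dijkstra's \cite{Dijk}, with each term
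allowed only once.  Growing a tree in this way is a known method for
finding rainbow paths; see \cite{AhKoZi}, and \cite{AhaBri} for a weighted
version.

\begin{thm}\label{Reorder}
Let $H$ be any subgroup of index $n$ in $G$, and let $g_1,\ldots,g_n\in G$.
Then there is a nonempty list $(k_1,\ldots,k_s)$ of distinct indices, of
$H$-cost at most 1, with $g_{k_1}\cdots g_{k_s}\in H$.  Given the action of
the terms on the right cosets of $H$, such a list can be found with
$O(n^2)$ operations.
\end{thm}

\Pf
Write $\mu_k=|g_k|_H$.  We maintain a set $T$ of right cosets and a set $U$
of unused indices, with $|T|+|U|=n+1$.  Each $X\in T$ carries a list of
distinct indices outside $U$ whose terms, multiplied in the order listed,
have product in $X$.  Denoting the $H$-cost of this list by $c(X)$, we
require that
\begin{equation}\label{invariant}
c(Hg_k^j)\le j/\mu_k\qquad
\mbox{whenever }k\in U,\ 0\le j<\mu_k,\mbox{ and }Hg_k^j\in T\ .
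\end{equation}
At the start $U=\{1,\ldots,n\}$ and $T=\{H\}$, with the empty list at $H$.

Since $|T|\le n$, the set $U$ is never empty.  For $k\in U$, let $j_k$ be
the least $j\ge1$ such that either $j=\mu_k$ or $Hg_k^j\notin T$.  Choose
$k\in U$ to minimize $j_k/\mu_k$.  The coset $Hg_k^{j_k-1}$ is in $T$, and
we append $k$ to a copy of its list.  The new list has distinct entries,
its product lies in $X=Hg_k^{j_k}$, and its $H$-cost is at most $j_k/\mu_k$
by (\ref{invariant}).

If $j_k=\mu_k$, then $X=H$ and this is the list we seek.  Otherwise we add
$X$ to $T$ with the new list, and delete $k$ from $U$.  To check
(\ref{invariant}) for $X$, suppose that $X=Hg_i^j$ with $i\in U$ and
$0\le j<\mu_i$.  Since $X$ was not previously in $T$, we have $j\ge j_i$,
and so
\[
c(X)\le j_k/\mu_k\le j_i/\mu_i\le j/\mu_i\ .
\]
The set $T$ grows in every round but the last, so the procedure succeeds
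within $n$ rounds.

Finally, each $j_k$ never decreases and is at most $n$, so keeping all of
them up to date takes $O(n^2)$ operations in total.  The rest of each round
takes $O(n)$ operations.
\pf

With $H=\{1\}$, Theorem \ref{Reorder} gives an independent and constructive
proof of the weaker reading of the conjecture.  For abelian groups the two
readings agree, so it also reproves the theorems of \cite{LemKle} and
\cite{Gerold} quoted in Section \ref{Intro}.

%
%
\section{Remarks}\label{Remarks}

The first question raised by Theorem \ref{Main} is for which groups it is
sharp.  We do not know whether the groups of Lemma \ref{Extremal} are the
only ones with $\st(G)=|G|$.  Theorem \ref{Products} gives a necessary
condition: in such a group there is a sequence with no cheap solution from
which every nonidentity element can be formed at cost less than 1.

A second question is algorithmic.  Theorem \ref{Dimension} asserts that an
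algebraic solution exists, but does not produce one efficiently.  It would
be interesting to have a combinatorial proof of Theorem \ref{Main} that
keeps the given order and is as explicit as the proof of Theorem
\ref{Reorder}.  One may also ask how many terms, as a function of $[G:H]$,
are needed to keep the given order when $H$ is not normal.  Claim
\ref{NotNormal} shows only that $[G:H]$ can be too few.

Lastly, the Cheap Lemma \ref{Cheap} uses almost nothing about the group.
It needs only the formula for the inverse of a single factor, and the fact
that a product equal to 1 remains so when its terms are shifted cyclically.
For this reason it may be useful in other zero-sum problems in which the
order of the terms is prescribed.

%
%
\end{document}
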